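\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sun}{\odot}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\pair}[2]{\left\langle #1 , #2 \right\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Rg}{Rg}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{The exact scope of sun-duality for admissible operators}
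\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Weiss' duality between admissible control and observation operators holds for sun-dual semigroups. For inputs from a rearrangement-invariant space $E$, it holds for all control operators on a Banach space $X$ if and only if $E$ is separable or $X$ has no complemented copy of $c_0$. For observation operators, $\ell^1$ takes the place of $c_0$. On every Banach space, $E$-admissibility is dual to a uniform integrability condition and forces mild solutions to be continuous. We also prove that exact controllability, even by continuous inputs, is equivalent to exact observability of the sun-dual system. The corresponding statement for null controllability characterises reflexive input spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex Banach space $X$ and consider the system
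\[
  \dot x(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t),\qquad x(0)=x_0 .
\]
Inputs and outputs take values in Banach spaces $U$ and $Y$. To allow for boundary control and observation, we only require $B\in\calL(U,X_{-1})$ and $C\in\calL(X_1,Y)$. Here $X_1=\dom A$, and $X_{-1}$ is the extrapolation space, which carries the extended semigroup $(T_{-1}(t))_{t\ge0}$.

Fix $\tau>0$ and a class $\rZ$ of functions, such as $L^p$ or the class $\rC$ of continuous functions. The control operator $B$ is \emph{$\rZ$-admissible} if
\[
  \Phi_\tau u:=\int_0^\tau T_{-1}(\tau-s)Bu(s)\dx s\in X\qquad\text{for all }u\in\rZ([0,\tau],U).
\]
The observation operator $C$ is \emph{$\rZ$-admissible} if the map $x\mapsto CT(\cdot)x$ from $X_1$ to $\rZ([0,\tau],Y)$ is bounded for the norm of $X$. For $\rZ=\rC$ or $L^p$, neither property depends on $\tau$. Admissibility is called \emph{zero-class} if the norm of the respective map tends to $0$ as $\tau\downarrow0$.

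Weiss \cite[Theorem~6.9]{Weiss} related the two notions by duality when the dual semigroup is strongly continuous. Hosfeld, Jacob, and Schwenninger \cite{HJS} treated Orlicz spaces under the same hypothesis. Arora and Schwenninger \cite{AS} removed this hypothesis for $L^p$ by working on the \emph{sun-dual} $X^\sun$, the largest subspace of $X'$ on which the dual semigroup is strongly continuous. For conjugate exponents $p<\infty$ and $q$, they proved that $B$ is $L^p$-admissible if and only if $B'$ is $L^q$-admissible on $X^\sun$. At the endpoint, $L^1$-admissibility of $B'$ corresponds to $\rC$-admissibility of $B$, which can be strictly weaker than $L^\infty$-admissibility. Their results on observation operators assume that $C'$ maps into $(X^\sun)_{-1}$. To pass from an $L^1$-admissible $C$ to $C'$, they also assume the zero-class property, and they ask whether it is needed. The duality between controllability and observability is left open in \cite[Section~6.2]{AS}.

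The endpoint has since become much better understood. Preu{\ss}ler and Schwenninger \cite{PS} showed that a $\rC$-admissible $B$ is admissible for an Orlicz heart if the outputs of the sun-dual system are uniformly integrable. They gave sufficient conditions for this, among them reflexivity or non-trivial type of $X$. Arora, Preu{\ss}ler, and Schwenninger \cite{APS} then proved that every $L^\infty$-admissible $B$ has this property. In particular, such an operator is zero-class and has continuous mild solutions.

We give necessary and sufficient conditions for the duality, with inputs from an arbitrary rearrangement-invariant space $E$ and outputs in its associate space $E^\times$. Our main results are Theorems~\ref{thm:control-class} and~\ref{thm:obs-class}. The duality holds for all control operators on $X$ exactly when $E$ is separable or $X$ has no complemented copy of $c_0$. For observation operators, the same is true with $\ell^1$ in place of $c_0$. For an individual operator on any Banach space, Theorems~\ref{thm:control} and~\ref{thm:obs} identify the property that is dual to $E$-admissibility. This extends the self-improvement and continuity theorems of \cite{APS} from $L^\infty$ to every $E$. It also removes the zero-class hypothesis from \cite[Theorem~4.3]{AS} and, for $L^p$-outputs with $p>1$, the range hypothesis. A by-product is the optimal form of Baillon's theorem on maximal regularity (Corollary~\ref{cor:baillon}). Table~\ref{tab} gives an overview.

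Section~\ref{sec:tools} contains the tools, and Sections~\ref{sec:control} and~\ref{sec:obs} the duality theorems. Section~\ref{sec:example} provides the example which shows that they are sharp. In Section~\ref{sec:contr}, we settle the question from \cite[Section~6.2]{AS} for exact and null controllability.

\begin{table}[ht]
\begin{tabular}{ll}
\hline
Admissibility of $B$ (of $C'$) for & Equivalent property of $B'$ (of $C$)\\
\hline
separable $E$ & $E^\times$-admissibility\\
any $E$, no complemented $c_0$ ($\ell^1$) in $X$ & $E^\times$-admissibility\\
any $E$, any $X$ & uniformly $E$-integrable outputs\\
$\rC$ & $L^1$-admissibility\\
\hline
\end{tabular}
\medskip
\caption{The duality results. The inclusion $\Rg C'\subseteq(X^\sun)_{-1}$ is a hypothesis only in the last row.}
\label{tab}
\end{table}

\subsection*{Preliminaries}

For a strongly measurable function $f$ on $[0,\tau]$, let $f^*$ be the decreasing rearrangement of $\norm{f(\cdot)}$. An \emph{r.i.\ space} is a Banach space $E$ of measurable functions on $[0,\tau]$ with $L^\infty\subseteq E\subseteq L^1$, such that $f\in E$ and $g^*\le f^*$ imply $g\in E$ and $\norm g_E\le\norm f_E$. As is customary, we require that $E$ is separable or has the Fatou property. Lebesgue, Orlicz, Lorentz, and Marcinkiewicz spaces are examples. The associate space $E^\times$ is the r.i.\ space with norm $\norm g_{E^\times}=\sup\{\int\abs{fg}:\norm f_E\le1\}$. We write $E([0,\tau],U)$ for the strongly measurable $u$ with $\norm{u(\cdot)}\in E$. Step functions are constant on each of finitely many intervals. We use the following facts; see \cite[Chapters~1--3]{BS} and \cite[Section~2.a]{LT}.
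\begin{enumerate}[(F1)]
\item We have $\int\abs{fg}\le\int f^*g^*$ and $\norm f_E=\sup\{\int f^*g^*:\norm g_{E^\times}\le1\}$. For fixed $g$ and $\varepsilon$, the map $f\mapsto\int_0^\varepsilon f^*g^*$ is subadditive.
\item The space $E$ is separable if and only if $\norm{f^*\one_{[0,\varepsilon]}}_E\to0$ as $\varepsilon\downarrow0$ for each $f\in E$. In this case, step functions are dense in $E([0,\tau],U)$.
\item A linear operator which is contractive on $L^1$ and on $L^\infty$ is contractive on $E$.
\item For $0\le g\in L^1$, there is a measure-preserving map $\sigma\colon[0,\tau]\to[0,\tau]$ with $g=g^*\circ\sigma$ almost everywhere (Ryff's theorem).
\end{enumerate}
For conjugate exponents $p,q\in[1,\infty]$ and continuous $y\colon[0,t]\to U'$, we also recall that
\begin{equation}\label{eq:norming}
 \norm y_q=\sup\Big\{\Big|\int_0^t\pair{u(s)}{y(s)}\dx s\Big| : u\in\rC_c((0,t),U),\ \norm u_p\le1\Big\}.
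\end{equation}

Throughout, $N$ is a closed subspace of $X^\sun$ which is invariant under the dual semigroup and norming. The latter means that there is $m\ge1$ with $\norm x\le m\sup\{\abs{\pair xz}:z\in N,\norm z\le1\}$ for all $x\in X$. The main example is $N=X^\sun$ \cite[Theorem~1.3.5]{vN}. Let $N_1\subseteq\dom A'=(X_{-1})'$ be the domain of the generator on $N$. Given $B$, we put
\[
  \Theta_tu:=\int_0^tT_{-1}(s)Bu(s)\dx s,\qquad (\Psi z)(s):=B'T(s)'z\quad(z\in N_1,\ s\ge0),
\]
and $\Theta:=\Theta_\tau$. The maps $\Theta_t$ and $\Phi_t$ differ by a reflection of the input, so either may be used to test admissibility. The operator $\Theta_t$ is bounded from $L^1([0,t],U)$ to $X_{-1}$. It maps step functions into $X$, because $t\mapsto\int_0^tT_{-1}(s)x\dx s$ is continuous with values in $\dom A_{-1}=X$ for every $x\in X_{-1}$. If $B$ is $\rZ$-admissible, the closed graph theorem shows that $\Theta$ is bounded from $\rZ([0,\tau],U)$ to $X$. Each $\Psi z$ is continuous, and
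\begin{equation}\label{eq:pairing}
  \pair{\Theta_tu}{z}=\int_0^t\pair{u(s)}{\Psi z(s)}\dx s .
\end{equation}
With $\calG_B:=\{\Psi z|_{[0,\tau]}:z\in N_1,\norm z\le1\}$, it follows that
\begin{equation}\label{eq:estimate}
  \norm{\Theta_t u}\le m\sup_{y\in\calG_B}\int_0^t\norm{u(s)}\norm{y(s)}\dx s\qquad\text{if }t\le\tau\text{ and }\Theta_tu\in X.
\end{equation}
We say that $B'$ is $E^\times$-admissible \emph{on $N$} if $\calG_B$ is bounded in $E^\times([0,\tau],U')$.

\section{Step functions, disjoint inputs, and copies of $c_0$}\label{sec:tools}

We begin with the part of the duality that only involves step functions. Assertion (c) below and the case $E=L^p$ are contained in \cite[Theorems~3.1, 3.2, and~6.1]{AS}, and we follow the method used there.

\begin{proposition}\label{prop:step}
Let $B\in\calL(U,X_{-1})$ and let $E$ be an r.i.\ space.
\begin{enumerate}[(a)]
\item The operator $B'$ is $E^\times$-admissible on $N$ if and only if there is $K$ with $\norm{\Theta u}\le K\norm u_E$ for all step functions $u$.
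\item If $B$ is $E$-admissible, then $B'$ is $E^\times$-admissible on $N$. The converse holds if $E$ is separable.
\item The operator $B$ is (zero-class) $\rC$-admissible if and only if $B'$ is (zero-class) $L^1$-admissible on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Necessity follows from \eqref{eq:estimate}. For sufficiency, let $y\in\calG_B$ and $f\ge0$ with $\norm f_E\le1$. Divide $[0,\tau]$ into $n$ equal intervals. On each interval, multiply the mean of $f$ by a unit vector of $U$ which norms the value of $y$ at the left end point up to $1/n$. The resulting step function $u_n$ satisfies $\norm{u_n}_E\le1$ by (F3). Since $y$ is uniformly continuous, $\int\pair{u_n}{y}\to\int f\norm y$. Hence \eqref{eq:pairing} gives $\norm y_{E^\times}\le K$.

(b) This follows from (a) and (F2).

(c) Put $k(t):=\sup_{y\in\calG_B}\norm y_{L^1([0,t])}$. If $B$ is $\rC$-admissible, then \eqref{eq:norming} and \eqref{eq:pairing} give $k(t)\le\norm{\Theta_t}_{\calL(\rC,X)}$. Conversely, \eqref{eq:estimate} gives $\norm{\Theta_tu}\le mk(t)\norm u_\infty$ for step functions. If $k(t)<\infty$, this extends to their uniform limits, and so to continuous functions.
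\end{proof}

For a set $\calG$ of continuous vector-valued functions on $[0,\tau]$ and $f\in L^1$, define
\[
  \omega_{\calG}(f,\varepsilon):=\sup_{y\in\calG}\int_0^\varepsilon f^*(s)y^*(s)\dx s\qquad(0<\varepsilon\le\tau).
\]
We call $\calG$ \emph{uniformly $E$-integrable} if $\omega_\calG(f,\varepsilon)\to0$ as $\varepsilon\downarrow0$ for every $f\in E$. For $E=L^\infty$, this is ordinary uniform integrability. Its failure is then classically witnessed by disjoint sets, as in \cite[Section~2]{APS}. We need a version for general $E$.

\begin{lemma}\label{lem:disjoint}
Let $\calG\subseteq\rC([0,\tau],U')$ fail to be uniformly $E$-integrable. Then there are $\delta>0$, functions $y_n\in\calG$, and disjointly supported $u_n\in L^\infty([0,\tau],U)$ such that
\[
  \sum_n\norm{u_n(\cdot)}\in E\qquad\text{and}\qquad\Big|\int_0^\tau\pair{u_n(s)}{y_n(s)}\dx s\Big|\ge\delta\quad\text{for all }n.
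\]
In particular, $\norm{u_n}_1\to0$.
\end{lemma}

\begin{proof}
Choose $f\in E$ and $\delta>0$ with $\omega_\calG(f,\varepsilon)>4\delta$ for all $\varepsilon$, and put $\varepsilon_1:=\tau$. Given $\varepsilon_n$, choose $y_n\in\calG$, then $\eta_n\in(0,\varepsilon_n)$, and then $\varepsilon_{n+1}\in(0,\eta_n/2)$ such that
\[
  \int_{\eta_n}^{\varepsilon_n}f^*y_n^*>4\delta\qquad\text{and}\qquad\varepsilon_{n+1}f^*(\eta_n)\norm{y_n}_\infty\le\delta .
\]
By (F4), $\norm{y_n(\cdot)}=y_n^*\circ\sigma_n$ with $\sigma_n$ measure-preserving. Put
\[
  S_n:=\sigma_n^{-1}\big([\eta_n,\varepsilon_n)\big),\qquad f_n:=(f^*\circ\sigma_n)\one_{S_n\setminus\bigcup_{k>n}S_k}.
\]
The $f_n$ have disjoint supports and $f_n\le f^*(\eta_n)$. The set $\bigcup_{k>n}S_k$ has measure at most $2\varepsilon_{n+1}$, so $\int f_n\norm{y_n}>2\delta$. The intervals $[\eta_n,\varepsilon_n)$ are disjoint. Hence the distribution function of $\sum_nf_n$ is dominated by that of $f$, and $\sum_nf_n\in E$.

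As $y_n$ is continuous, there is a countably valued measurable function $v_n$ with $\norm{v_n(s)}\le1$ and $\operatorname{Re}\pair{v_n(s)}{y_n(s)}\ge\frac12\norm{y_n(s)}$ for all $s$. Take $u_n:=f_nv_n$. The last assertion holds because $E\subseteq L^1$.
\end{proof}

The semigroup enters through the next lemma. Testing a strongly null sequence of operators against bounded functionals is an idea of Lotz \cite{Lotz}. The passage from a weak$^*$ null sequence to a projection is a known argument, associated with Schlumprecht and Emmanuele; see \cite[Chapter~1]{CM}.

\begin{lemma}\label{lem:c0}
Let $J\in\calL(c_0,X)$ and $x_n:=Je_n$. Suppose that $\inf_n\norm{x_n}>0$ and that $x_n\to0$ in $X_{-1}$. Then $X$ contains a complemented copy of $c_0$, and $J$ has no extension in $\calL(\ell^\infty,X)$.
\end{lemma}

\begin{proof}
Let $\delta:=\inf_n\norm{x_n}$ and $Q_k:=I-\lambda_kR(\lambda_k,A)$, where $\lambda_k\in\rho(A)$ are real and tend to $\infty$. Then $Q_k\to0$ strongly. For fixed $k$, we have $R(\lambda_k,A)x_n\to0$ in $X$ as $n\to\infty$. So there are $n_1<n_2<\dots$ with $\norm{Q_kx_{n_k}}\ge\delta/2$. Choose $y_k'\in X'$ with $\norm{y_k'}\le2/\delta$ and $\pair{Q_kx_{n_k}}{y_k'}=1$, and put $x_k':=Q_k'y_k'$.

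The sequence $(x_k')$ is weak$^*$ null, the sequence $(x_{n_k})$ is weakly null, and $\pair{x_{n_k}}{x_k'}=1$. After passing to a subsequence, we may therefore assume that $\abs{\pair{x_{n_k}}{x_j'}}\le2^{-j-k}$ for $j\ne k$. Define $P\in\calL(X,c_0)$ by $Px:=(\pair x{x_j'})_j$. Let $V$ be the isometry of $\ell^\infty$ which moves the $k$th coordinate to position $n_k$ and puts zeros elsewhere. The operator $W:=PJV$ on $c_0$ satisfies $\norm{W-I}\le\frac12$. Thus $W^{-1}P$ is a left inverse of $JV|_{c_0}$, and $JVW^{-1}P$ projects $X$ onto a copy of $c_0$.

If $\widetilde J\in\calL(\ell^\infty,X)$ extended $J$, then $W^{-1}P\widetilde JV$ would be a bounded projection of $\ell^\infty$ onto $c_0$. By Phillips' theorem \cite[Section~2.5]{AK}, no such projection exists.
\end{proof}

\section{Duality for control operators}\label{sec:control}

Our first theorem makes no assumption on the spaces involved. For $E=L^\infty$, it is due to \cite[Theorem~3.4]{PS} and \cite[Proposition~2.1 and Corollary~1.2]{APS}, where $\widetilde E$ is an Orlicz heart. The proof in \cite{APS} uses weak compactness of operators from $L^\infty$ into separable spaces. Ours uses Lemma~\ref{lem:c0} instead.

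\begin{theorem}\label{thm:control}
Let $B\in\calL(U,X_{-1})$ and let $E$ be an r.i.\ space. The following are equivalent.
\begin{enumerate}[(i)]
\item The operator $B$ is $E$-admissible.
\item The set $\calG_B$ is uniformly $E$-integrable.
\item There is a separable r.i.\ space $\widetilde E\supseteq E$ such that $B'$ is $\widetilde E^\times$-admissible on $N$.
\item There is a separable r.i.\ space $\widetilde E\supseteq E$ such that $B$ is $\widetilde E$-admissible.
\end{enumerate}
In this case, $t\mapsto\Phi_tu$ is continuous from $[0,\tau]$ to $X$ for every $u\in E([0,\tau],U)$.
\end{theorem}

\begin{proof}
``(i) $\Rightarrow$ (ii)'': Suppose that (ii) fails, and take $(u_n)$ from Lemma~\ref{lem:disjoint}. By (i), the formula $\widetilde Ja:=\Theta(\sum_na_nu_n)$ defines an operator in $\calL(\ell^\infty,X)$. We have $\lVert\widetilde Je_n\rVert\ge\delta$ by \eqref{eq:pairing}. Moreover, $\widetilde Je_n\to0$ in $X_{-1}$ because $\norm{u_n}_1\to0$. This contradicts Lemma~\ref{lem:c0}.

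``(ii) $\Rightarrow$ (iii)'': Write $\omega:=\omega_{\calG_B}$. By (F1), $\lvert\!\lvert\!\lvert f\rvert\!\rvert\!\rvert:=\norm f_1+\omega(f,\tau)$ is a rearrangement-invariant lattice norm on the space where it is finite. It has the Fatou property by monotone convergence, so this space is complete. Since $f^*y^*$ is decreasing, $\omega(f,\tau)\le\frac\tau\varepsilon\,\omega(f,\varepsilon)$. Hence
\[
  \widetilde E:=\{f\in L^1:\omega(f,\varepsilon)\to0\text{ as }\varepsilon\downarrow0\}
\]
is a subspace of this space. It is closed, being the kernel of the continuous seminorm $\lim_{\varepsilon\downarrow0}\omega(\cdot,\varepsilon)$, and it contains $E$ by (ii). For $f\in\widetilde E$, the norm of $f^*\one_{[0,\varepsilon]}$ equals $\int_0^\varepsilon f^*+\omega(f,\varepsilon)$, which tends to $0$. So bounded functions, and then step functions, are dense in $\widetilde E$. Thus $\widetilde E$ is a separable r.i.\ space. By (F1), $\norm y_{\widetilde E^\times}\le1$ for all $y\in\calG_B$.

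The implication ``(iii) $\Rightarrow$ (iv)'' is Proposition~\ref{prop:step}(b), and ``(iv) $\Rightarrow$ (i)'' is trivial.

Finally, assume (iv). As $\Phi_tu=\Theta(u(t-\cdot)\one_{[0,t]})$, there is $K$ with $\sup_{t\le\tau}\norm{\Phi_tu}\le K\norm u_{\widetilde E}$. The map $t\mapsto\Phi_tu$ is continuous if $u$ is a step function, and step functions are dense in $\widetilde E([0,\tau],U)$.
\end{proof}

We can now decide when (ii) may be replaced by boundedness in $E^\times$.

\begin{theorem}\label{thm:control-class}
For a Banach space $X$ and an r.i.\ space $E$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $C_0$-semigroup on $X$ and every Banach space $U$, an operator $B\in\calL(U,X_{-1})$ is $E$-admissible if and only if $B'$ is $E^\times$-admissible on $X^\sun$.
\item Assertion (i) holds for $U=\bbC$.
\item The space $E$ is separable, or $X$ contains no complemented copy of $c_0$.
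\end{enumerate}
If (iii) holds, then (i) is also true with any $N$ in place of $X^\sun$.
\end{theorem}

\begin{remarks}
(a) In particular, the restriction $p<\infty$ in \cite[Theorem~3.2]{AS} can be dropped exactly for those $X$ that have no complemented copy of $c_0$.

(b) This class contains all dual Banach spaces. Indeed, a complemented subspace of a dual space is complemented in its own bidual, and $c_0$ is not. For instance, the theorem applies to $\ell^2(\ell^\infty)$, which contains $c_0$ and carries semigroups with unbounded generators.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{thm:control-class}]
The implication ``(i) $\Rightarrow$ (ii)'' is trivial, and ``(ii) $\Rightarrow$ (iii)'' is Proposition~\ref{prop:example} below.

``(iii) $\Rightarrow$ (i)'': By Proposition~\ref{prop:step}(b), we may assume that $X$ has no complemented copy of $c_0$ and that $B'$ is $E^\times$-admissible on $N$. We must show that $B$ is $E$-admissible.

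\emph{Step 1: $B$ is $L^\infty$-admissible.} The set $\{\norm{y(\cdot)}:y\in\calG_B\}$ is bounded in $L^1$. Suppose that it is not uniformly integrable. By the Dunford--Pettis theorem, it is then not relatively weakly compact in $L^1$, and hence not in the space of measures on $[0,\tau]$. Grothendieck's criterion \cite[Section~5.3]{AK} states that a bounded set of such measures is relatively weakly compact if it tends to zero uniformly along every sequence of disjoint open sets. So there are $\delta>0$, disjoint open sets $O_n$, and $y_n\in\calG_B$ with $\int_{O_n}\norm{y_n}>\delta$.

As $y_n$ is continuous, there is a step function $u_n$, supported in $O_n$, with $\norm{u_n}_\infty\le1$ and $\abs{\int\pair{u_n}{y_n}}>\delta$. Then $x_n:=\Theta u_n\in X$ and $\norm{x_n}>\delta$. Also $x_n\to0$ in $X_{-1}$, since the measure of $O_n$ tends to $0$. By \eqref{eq:estimate}, the assignment $e_n\mapsto x_n$ defines an operator in $\calL(c_0,X)$. Lemma~\ref{lem:c0} now yields a complemented copy of $c_0$, a contradiction. So $\calG_B$ is uniformly integrable, and Theorem~\ref{thm:control} proves the claim.

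\emph{Step 2: $B$ is $E$-admissible.} Otherwise, Theorem~\ref{thm:control} and Lemma~\ref{lem:disjoint} provide bounded, disjointly supported inputs $u_n$ with $f:=\sum_n\norm{u_n(\cdot)}\in E$. By Step~1, $x_n:=\Theta u_n\in X$. Again $\norm{x_n}\ge\delta$ and $x_n\to0$ in $X_{-1}$. For finite sums, \eqref{eq:estimate} gives
\[
  \Big\lVert\sum_na_nx_n\Big\rVert\le m\norm f_E\sup_{y\in\calG_B}\norm y_{E^\times}\max_n\abs{a_n}.
\]
Lemma~\ref{lem:c0} gives the same contradiction.
\end{proof}

The generator $A$ has \emph{$\rC$-maximal regularity} if and only if $A_{-1}\in\calL(X,X_{-1})$ is $\rC$-admissible; see \cite{Travis} and \cite[Proposition~2.2]{JSW}. Baillon \cite{Baillon} proved that $X$ contains $c_0$ if it carries an unbounded generator with this property. We obtain a complemented copy, which is best possible.

\begin{corollary}\label{cor:baillon}
For a Banach space $X$, the following are equivalent.
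\begin{enumerate}[(i)]
\item The space $X$ contains no complemented copy of $c_0$.
\item For all semigroups on $X$, every $\rC$-admissible control operator is $L^\infty$-admissible.
\item For all semigroups on $X$, every $\rC$-admissible control operator is zero-class.
\item Every generator on $X$ with $\rC$-maximal regularity is bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:step}(c) and Theorem~\ref{thm:control-class} show that (i) implies (ii). Theorem~\ref{thm:control}(ii) and \eqref{eq:estimate} show that (ii) implies (iii). For $B=A_{-1}$ and the constant input $x$, we have $\Theta_tx=T(t)x-x$. So (iii) gives $\norm{T(t)-I}\to0$, and (iv) follows.

If (i) fails, take Kato's example $A=\operatorname{diag}(-n)$ on the copy of $c_0$ (see \cite[Example~2.3]{JSW}) and $A=0$ on a complement. On $\ell^1$ we have $\int_0^\tau\norm{A'T(t)'z}\dx t\le\norm z$. Hence $A_{-1}$ is $\rC$-admissible by Proposition~\ref{prop:step}(c), and (iv) fails.
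\end{proof}

\section{Duality for observation operators}\label{sec:obs}

Let $C\in\calL(X_1,Y)$, fix $\lambda\in\rho(A)$, and put $D:=CR(\lambda,A)\in\calL(X,Y)$. For $C'$ to be a control operator for the sun-dual semigroup, it must map into $(X_1)^\sun=(X^\sun)_{-1}$. This is equivalent to
\begin{equation}\label{eq:range}
  D'(Y')\subseteq X^\sun ,\tag{R}
\end{equation}
and then $C'=(\lambda-(A^\sun)_{-1})D'$. We write $\calG_C:=\{CT(\cdot)x|_{[0,\tau]}:x\in X_1,\norm x\le1\}$.

\begin{theorem}\label{thm:obs}
Let $C\in\calL(X_1,Y)$ and let $E$ be an r.i.\ space.
\begin{enumerate}[(a)]
\item If $C$ is zero-class $L^1$-admissible, then \eqref{eq:range} holds.
\item Assume \eqref{eq:range}. Then $C$ is (zero-class) $L^1$-admissible if and only if $C'$ is (zero-class) $\rC$-admissible on $X^\sun$.
\item The set $\calG_C$ is uniformly $E$-integrable if and only if \eqref{eq:range} holds and $C'$ is $E$-admissible on $X^\sun$.
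\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $x\in X_1$, we have $D(T(t)x-x)=\int_0^tCT(s)AR(\lambda,A)x\dx s$. The zero-class property therefore gives $\norm{D(T(t)-I)}\to0$ as $t\downarrow0$. Taking adjoints yields \eqref{eq:range}.

(b) Let $j\colon X\to(X^\sun)'$ be the canonical map. It is an isomorphic embedding, because $X^\sun$ is norming, and $T^\sun(t)'j=jT(t)$. So $jX$ is a closed invariant subspace of $X^{\sun\sun}$ which is norming for $X^\sun$, and $(jX)_1=j(X_1)$. Consider the control operator $C'$ on the state space $X^\sun$, with $N=jX$. For $x\in X_1$ and $y'\in Y'$,
\[
  \pair{y'}{\Psi(jx)(t)}=\pair{(\lambda-A)T(t)x}{D'y'}=\pair{CT(t)x}{y'} .
\]
In other words,
\begin{equation}\label{eq:bidual}
  \Psi(jx)=CT(\cdot)x ,
\end{equation}
where $Y$ is regarded as a subspace of $Y''$. Now apply Proposition~\ref{prop:step}(c).

(c) If $\calG_C$ is uniformly $E$-integrable, then the choice $f=\one$ shows that $C$ is zero-class $L^1$-admissible. So \eqref{eq:range} holds by (a). Under \eqref{eq:range}, the equivalence follows from \eqref{eq:bidual} and Theorem~\ref{thm:control}.
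\end{proof}

\begin{theorem}\label{thm:obs-class}
For a Banach space $X$ and an r.i.\ space $E$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $C_0$-semigroup on $X$ and every Banach space $Y$, an operator $C\in\calL(X_1,Y)$ is $E^\times$-admissible if and only if \eqref{eq:range} holds and $C'$ is $E$-admissible on $X^\sun$.
\item Assertion (i) holds for $Y=\bbC$ and all $C$ that satisfy \eqref{eq:range}.
\item The space $E$ is separable, or $X$ contains no complemented copy of $\ell^1$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) Theorem~\ref{thm:obs}(b) answers the question on the zero-class hypothesis raised after \cite[Theorem~4.3]{AS}. The other question raised there is whether one can conclude $L^\infty$-admissibility. By Theorem~\ref{thm:obs}(c), this is possible exactly when $\calG_C$ is uniformly integrable. The zero-class property alone does not suffice; compare the Cantor measure example in \cite[Section~4]{APS}.

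(b) For $1<p\le\infty$, Theorem~\ref{thm:obs-class} shows that every $L^p$-admissible $C$ satisfies \eqref{eq:range}.

(c) Suppose that $D'(Y')\subseteq N$. Then the proofs of Theorem~\ref{thm:obs}(b) and (c) apply verbatim with $N$ in place of $X^\sun$. This gives the extension asked for in \cite[Section~6.1]{AS}.

(d) That outputs in $L^1$ are uniformly integrable when $X$ has no complemented copy of $\ell^1$ is known; see \cite[Section~2]{PS}.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{thm:obs-class}]
Again, ``(i) $\Rightarrow$ (ii)'' is trivial and ``(ii) $\Rightarrow$ (iii)'' is Proposition~\ref{prop:example}.

``(iii) $\Rightarrow$ (i)'': If \eqref{eq:range} holds and $C'$ is $E$-admissible, then $C$ is $E^\times$-admissible by \eqref{eq:bidual} and Proposition~\ref{prop:step}(b). Conversely, let $K:=\sup_{y\in\calG_C}\norm y_{E^\times}<\infty$. By Theorem~\ref{thm:obs}(c), it suffices to show that $\calG_C$ is uniformly $E$-integrable. If $E$ is separable, this follows from (F2), since $\omega_{\calG_C}(f,\varepsilon)\le K\norm{f^*\one_{[0,\varepsilon]}}_E$.

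In the remaining case, suppose that $\calG_C$ is not uniformly $E$-integrable. Apply Lemma~\ref{lem:disjoint} with $U=Y'$ and put $f:=\sum_n\norm{u_n(\cdot)}$. The formula
\[
  \pair x{x_n'}:=\int_0^\tau\pair{CT(s)x}{u_n(s)}\dx s\qquad(x\in X_1)
\]
defines $x_n'\in X'$ with $\norm{x_n'}\ge\delta$, and $\norm{\sum_na_nx_n'}\le K\norm f_E\max_n\abs{a_n}$ for finite sums. Thus $\sum_nx_n'$ is weakly unconditionally Cauchy but not convergent. By two theorems of Bessaga and Pe{\l}czy\'nski \cite[Chapter~V]{Diestel}, $X'$ contains $c_0$, and hence $X$ contains a complemented copy of $\ell^1$. This contradicts (iii).
\end{proof}

\section{An example for every non-separable input space}\label{sec:example}

For $E=L^\infty$, a diagonal example on $c_0$ with scalar input is given in \cite[Section~4]{APS}; see also \cite[Example~4.3]{PS}. We borrow from it the use of fast oscillations to place the input element in $X_{-1}$. To handle a general $E$, we replace the exponentials by discretised shifts, which can approximate any bounded decreasing output.

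\begin{proposition}\label{prop:example}
Let $E$ be a non-separable r.i.\ space.
\begin{enumerate}[(a)]
\item If $X$ contains a complemented copy of $c_0$, then there are a $C_0$-semigroup on $X$ and $B\in\calL(\bbC,X_{-1})$ such that $B'$ is $E^\times$-admissible on $X^\sun$, but $B$ is not $E$-admissible.
\item If $X$ contains a complemented copy of $\ell^1$, then there are a $C_0$-semigroup on $X$ and an $E^\times$-admissible $C\in\calL(X_1,\bbC)$ such that \eqref{eq:range} holds, but $C'$ is not $E$-admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat $X=c_0$ and $X=\ell^1$, since on a complement we may take the identity semigroup and extend $B$ and $C$ trivially. By (F2), there are $f\in E$ and $\delta>0$ with $\norm{f^*\one_{[0,\varepsilon]}}_E>\delta$ for all $\varepsilon$.

\emph{The blocks.} Fix $n\ge1$. By (F1) and truncation, there is a bounded decreasing $g\ge0$ with $\norm g_{E^\times}\le1$ and $\int_0^{\tau/n}f^*g>\delta$. For an integer $d\ge1$, put $h:=\tau/d$. Let $b_k$ be the mean of $g$ over $[kh,(k+1)h]$ for $0\le k<d$, and let $b:=(b_0,\dots,b_{d-1})\in\ell^\infty_d$. Let $S$ be the left shift on $\ell^\infty_d$, with last coordinate set to zero, and put $L:=(S-I)/h$. Then
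\[
  e^{tL}=\sum_{k<d}\pi_k(t)S^k,\qquad\pi_k(t):=e^{-t/h}\frac{(t/h)^k}{k!},
\]
is a contraction. Since $(b_k)$ is non-negative and decreasing,
\[
  \gamma(t):=\norm{e^{tL}b}_\infty=(e^{tL}b)_0=\sum_{k<d}\pi_k(t)b_k .
\]
We have $\sum_k\pi_k(t)\le1$ and $\int_0^\infty\pi_k=h$. So the linear map $g\mapsto\sum_{k<d}\pi_kb_k$ is contractive on $L^\infty$ and on $L^1$, and (F3) gives $\norm\gamma_{E^\times}\le1$.

The weights $\pi_k(t)$, $k\ge0$, placed at the points $kh$, form a probability distribution with mean $t$ and variance $th$. By Chebyshev's inequality, $\gamma(t)\to g(t)$ as $d\to\infty$ at every continuity point $t\in(0,\tau)$ of $g$. By dominated convergence, we can fix $d$ with $\int_0^{\tau/n}f^*\gamma>\delta$. As $L$ is bounded, we can then fix a real $\beta$ so large that $w:=R(1,L+i\beta)b$ has norm at most $1/n$. Denote the resulting objects by $d_n$, $L_n$, $b^{(n)}$, $\gamma_n$, $\beta_n$, and $w^{(n)}$.

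\emph{The system.} Identify $c_0$ with the $c_0$-sum of the spaces $\ell^\infty_{d_n}$, and let $T(t)$ act as $e^{t(L_n+i\beta_n)}$ on the $n$th block. This is a contraction semigroup. Both it and its dual on $\ell^1$ are strongly continuous, because finitely supported vectors are dense. Put $w:=(w^{(n)})_n\in c_0$ and $B:=(1-A_{-1})w$. For $z=(z^{(n)})_n\in\dom A'$,
\[
  \Psi z(t)=\pair{T(t)w}{(1-A')z}=\sum_ne^{i\beta_nt}\pair{e^{tL_n}b^{(n)}}{z^{(n)}} .
\]
Hence $\abs{\Psi z}\le\sum_n\norm{z^{(n)}}_1\gamma_n$, and so $\norm{\Psi z}_{E^\times}\le\norm z_1$. If $z$ is the first unit vector of the $n$th block, then $\abs{\Psi z}=\gamma_n$. Thus $\omega_{\calG_B}(f,\tau/n)>\delta$ for all $n$, and (a) follows from Theorem~\ref{thm:control}.

For (b), take the dual semigroup on $\ell^1$ and $C:=B'$, so that $\calG_C=\calG_B$. With $\lambda=1$, the range of $D'$ is spanned by $w\in c_0\subseteq(\ell^1)^\sun$, so \eqref{eq:range} holds. Now apply Theorem~\ref{thm:obs}(c).
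\end{proof}

For $E=L^\infty$, the operator $C$ in (b) is $L^1$-admissible and satisfies \eqref{eq:range}, but it is not zero-class. So Theorem~\ref{thm:obs}(b) covers operators that \cite[Theorem~4.3]{AS} does not.

\section{Controllability and observability}\label{sec:contr}

In this section, $\rZ$ is $\rC$ or $L^p$ with $1\le p\le\infty$. We put $p=\infty$ if $\rZ=\rC$, and $q$ is the exponent conjugate to $p$. A system $(A,B)$ with $\rZ$-admissible $B$ is \emph{exactly $\rZ$-controllable} in time $\tau$ if $\Phi_\tau(\rZ([0,\tau],U))=X$. It is \emph{null $\rZ$-controllable} in time $\tau$ if this range contains $\Rg T(\tau)$. An observation operator $C$ is \emph{exactly $L^q$-observable} in time $\tau$ if there is $K$ with
\[
  \norm x\le K\norm{CT(\cdot)x}_{L^q([0,\tau],Y)}\qquad(x\in X_1).
\]
It is \emph{final state $L^q$-observable} if this holds with $\norm{T(\tau)x}$ on the left.

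The duality of these notions in Banach spaces goes back to Dolecki and Russell \cite{DR} and C\^arj\u a \cite{Carja}. For bounded $B$ and $L^p$-inputs, see also \cite{Vieru,GST} and, for approximate versions, \cite{EGST}. The difficulty pointed out in \cite[Section~6.2]{AS} is that observability is only known on $X^\sun$, whereas a Hahn--Banach argument needs all of $X'$. Moreover, the inputs must be continuous or strongly measurable, so weak$^*$ compactness does not produce them.

\begin{theorem}\label{thm:contr}
Let $\rZ=\rC$, or $\rZ=L^p$ with $1<p\le\infty$. All properties below refer to the same time $\tau$.
\begin{enumerate}[(a)]
\item Let $B\in\calL(U,X_{-1})$ be $\rZ$-admissible. Then $(A,B)$ is exactly $\rZ$-controllable if and only if $B'$ is exactly $L^q$-observable on $X^\sun$.
\item Let $B$ be as in (a) and let $U$ be reflexive. Then $(A,B)$ is null $\rZ$-controllable if and only if $B'$ is final state $L^q$-observable on $X^\sun$.
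\item Let $C\in\calL(X_1,Y)$ satisfy \eqref{eq:range} and let $C'$ be $\rZ$-admissible. Then $(A^\sun,C')$ is exactly (null) $\rZ$-controllable if and only if $C$ is exactly (final state) $L^q$-observable.
\end{enumerate}
For $\rZ=L^1$, the same holds, except that observability in time $\tau$ only implies controllability in every time $\sigma>\tau$.
\end{theorem}

Both restrictions are necessary, as Proposition~\ref{prop:sharp} will show. The proof smooths the input and thereby overshoots the time $\tau$. The next lemma removes the overshoot. It says that a weak form of the zero-class property always holds.

\begin{lemma}\label{lem:weak}
Let $\rZ\ne L^1$, let $B$ be $\rZ$-admissible, and let $x'\in X'$. Then
\[
  \kappa(x',r):=\sup\{\abs{\pair{\Theta_ru}{x'}}:u\in\rC([0,r],U),\ \norm u_p\le1\}\to0\qquad\text{as }r\downarrow0 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:step}, there is $K$ with $\norm{\Theta u}\le K\norm u_p$ for all step functions. Suppose that the claim fails, and approximate continuous functions uniformly by step functions. We obtain $\delta>0$ and, for every $r\in(0,\tau)$, a step function $u$ supported in $[0,r]$ with $\norm u_p\le1$ and $\operatorname{Re}\pair{\Theta u}{x'}>\delta$. Since $\Theta_\eta u\to0$ in $X$ as $\eta\downarrow0$, we may assume that $u$ vanishes near $0$. Inductively, we find such functions $u_1,u_2,\dots$ with disjoint supports. Then
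\[
  n\delta\le\abs{\pair{\Theta(u_1+\dots+u_n)}{x'}}\le K\norm{x'}n^{1/p}
\]
for all $n$, which is impossible because $p>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contr}]
We treat all parts as statements about a control system and a subspace $N$. In (a) and (b), $N=X^\sun$. In (c), we use the system $(A^\sun,C')$ with $N=jX$ and \eqref{eq:bidual}, and we rename its data $X$, $T$, $U$, and $B$. With $F=I$ or $F=T(\tau)$, controllability means $\Rg F\subseteq\Theta(\rZ([0,\tau],U))$. Observability means that, for some $K$,
\begin{equation}\label{eq:obs-ineq}
  \norm{F'z}\le K\norm{\Psi z}_{L^q([0,\tau])}\qquad(z\in N_1).
\end{equation}
For $\varphi\in\rC_c^\infty((0,\infty))$, write $\varphi(T)x:=\int\varphi(r)T(r)x\dx r$. For each $h>0$, fix a probability density $\varphi_h\in\rC_c^\infty((0,h))$. Then $\varphi_h(T)\to I$ strongly as $h\downarrow0$.

\emph{Step 1: controllability implies \eqref{eq:obs-ineq}.} Apply the open mapping theorem to the projection of $\{(x,u):Fx=\Theta u\}$ onto $X$. It gives $K$ such that each $x$ satisfies $Fx=\Theta u$ for some $u$ with $\norm u_p\le K\norm x$. Now \eqref{eq:pairing} and H\"older's inequality give \eqref{eq:obs-ineq}.

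\emph{Step 2: the converse in (a).} Let $x'\in X'$ and $z_h:=\varphi_h(T)'x'$ for $0<h<\tau$. Then $z_h\in\dom(A')^2\subseteq(X^\sun)_1$, and $z_h\to x'$ in the weak$^*$ topology. Let $u\in\rC_c((0,\tau),U)$, extended by zero, satisfy $\norm u_p\le1$. For $0<r<h$,
\[
  T(r)\Theta u=\Theta\big(u(\cdot-r)\big)+T(\tau)\Theta_r\big(u(\cdot+\tau-r)\big).
\]
Regard $\Theta$ as an operator from $\rZ([0,\tau],U)$ to $X$. Pair the identity with $x'$ and integrate against $\varphi_h$. By \eqref{eq:norming} and \eqref{eq:pairing}, we get
\[
  \norm{\Psi z_h}_{L^q([0,\tau])}\le\norm{\Theta'x'}+\sup_{r<h}\kappa(T(\tau)'x',r).
\]
If $\rZ\ne L^1$, then \eqref{eq:obs-ineq} and Lemma~\ref{lem:weak} yield $\norm{x'}\le\liminf_{h\downarrow0}\norm{z_h}\le K\norm{\Theta'x'}$. Hence $\Theta$ is surjective. If $\rZ=L^1$, use instead that $T(r)\Theta u=\Theta_\sigma(u(\cdot-r))$ for $r<\sigma-\tau$. This gives $\norm{x'}\le K\norm{\Theta_\sigma'x'}$, so $\Theta_\sigma$ is surjective.

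\emph{Step 3: smooth inputs in (b) and (c).} In these cases, $U=V'$ for a Banach space $V$ in which all $\Psi z$ with $z\in N_1$ take their values. Indeed, take $V=U'$ in (b) and $V=Y$ in (c). Assume \eqref{eq:obs-ineq}. We claim that, for $x\in X$ and $\varphi\in\rC_c^\infty((0,h))$, there is $v\in\rC([0,\tau+h],U)$ with
\begin{equation}\label{eq:smooth}
  F\varphi(T)x=\Theta_{\tau+h}v\qquad\text{and}\qquad\norm v_p\le K\norm\varphi_1\norm x .
\end{equation}
By \eqref{eq:obs-ineq} and the Hahn--Banach theorem, there is a linear functional $\mu$ on $\rC([0,\tau],V)$ with $\abs{\mu(y)}\le K\norm x\norm y_q$ and $\mu(\Psi z)=\pair{Fx}z$ for $z\in N_1$. Define $v(t)\in V'$ by $\pair\xi{v(t)}:=\mu(\varphi(t-\cdot)\xi)$ for $\xi\in V$. Then $v$ is Lipschitz continuous. For $y\in\rC([0,\tau+h],V)$,
\[
  \int_0^{\tau+h}\pair{y(t)}{v(t)}\dx t=\mu\Big(\int_0^h\varphi(r)y(\cdot+r)\dx r\Big).
\]
The right-hand side has modulus at most $K\norm x\norm\varphi_1\norm y_q$, so \eqref{eq:norming} gives the bound on $v$. For $y=\Psi z$, the right-hand side equals $\mu(\Psi\varphi(T)'z)=\pair{F\varphi(T)x}z$. Since $\Theta_{\tau+h}v\in X$ and $N_1$ separates the points of $X$, this proves \eqref{eq:smooth}.

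\emph{Step 4: the converse in (b) and (c) for $\rZ\ne L^1$.} Let $v_h$ be given by \eqref{eq:smooth} for $\varphi=\varphi_h$. Then
\[
  F\varphi_h(T)x=\Theta v_h+T(\tau)w_h,\qquad w_h:=\Theta_h\big(v_h(\tau+\cdot)\big),
\]
and $w_h\to0$ weakly by Lemma~\ref{lem:weak}. Put $x_h:=\varphi_h(T)x-T(\tau)w_h$ if $F=I$, and $x_h:=\varphi_h(T)x-w_h$ if $F=T(\tau)$. In both cases, $Fx_h=\Theta v_h$ and $x_h\to x$ weakly. By Mazur's theorem, there are $\tilde x\in X$ and a continuous input $u$ with
\[
  \norm{x-\tilde x}\le\tfrac12\norm x,\qquad F\tilde x=\Theta u,\qquad\norm u_p\le K\norm x .
\]
Repeat the argument for $x-\tilde x$, and so on. The inputs obtained form an absolutely convergent series in $\rZ([0,\tau],U)$, and $\Theta$ maps its sum to $Fx$.

\emph{Step 5: the converse in (b) and (c) for $\rZ=L^1$.} Let $h:=\sigma-\tau$. If $F=I$, apply \eqref{eq:smooth} to $\varphi_\varepsilon$ with small $\varepsilon<h$, and iterate as in Step~4. If $F=T(\tau)$, write the function $r\mapsto h^{-1}T(h-r)x$ in $L^1([0,h],X)$ as $\sum_k\psi_kx_k$, where $\psi_k\in\rC_c^\infty((0,h))$ and $\sum_k\norm{\psi_k}_1\norm{x_k}<\infty$. This is possible because the function is the sum of an absolutely convergent series of step functions, and $\rC_c^\infty$ is dense in $L^1$. Then $T(h)x=\sum_k\psi_k(T)x_k$. By \eqref{eq:smooth}, $T(\sigma)x=\sum_k\Theta_\sigma v_k$ with $\sum_k\norm{v_k}_1<\infty$. So $T(\sigma)x=\Theta_\sigma(\sum_kv_k)$.
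\end{proof}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[(a)]
\item For $\rZ=L^1$, one cannot take $\sigma=\tau$ in any part of Theorem~\ref{thm:contr}, even for scalar inputs and outputs.
\item Let $U$ be any non-reflexive Banach space. Then there is a system $(A,B)$ with input space $U$ and $L^1$-admissible $B$ with the following properties. The operator $B'$ is final state $L^q$-observable on $X^\sun$ in time $\tau$ for all $q$, but $(A,B)$ is not null $L^1$-controllable in any time $\sigma\in[\tau,2\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On $X=\rC([0,\tau])$, let $(T(t)f)(s):=f(\min\{s+t,\tau\})$ and $Cf:=f(0)$. Then $CT(t)f=f(t)$ for $t\le\tau$. So $C$ is exactly, and hence final state, $L^\infty$-observable in time $\tau$. By Theorem~\ref{thm:obs-class}, \eqref{eq:range} holds and $C'$ is $L^1$-admissible. The state reached by an input $u\in L^1$ at time $\tau$ is the absolutely continuous measure $u(\tau-s)\dx s$. The Dirac measure at $\tau$ is fixed by the dual semigroup, so it lies in $\Rg T^\sun(\tau)$, but it is not reached. Thus part (c) of the theorem fails for $\sigma=\tau$.

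The resolvent of $A$ is compact by the Arzel\`a--Ascoli theorem. By a theorem of Phillips, this implies $X^{\sun\sun}=jX$ \cite[Section~2.5]{vN}. So the system $(A^\sun,C')$ also disproves parts (a) and (b) for $\sigma=\tau$.

(b) Fix $u'\in U'$ of norm one. The set $\{u:\pair u{u'}=1,\norm u\le3\}$ contains a translate of the unit ball of the non-reflexive space $\ker u'$. It is therefore bounded, bounded away from $0$, and not relatively weakly compact. Any such set contains a basic sequence $(u_n)$ \cite[Theorem~1.5.6]{AK}. Let $M_n$ be the closed span of $\{u_k-u_n:k\ge n\}$, let $V$ be the $\ell^1$-sum of the spaces $U/M_n$, and put
\[
  Gu:=\big(2^{-n}(u+M_n)\big)_n,\qquad g:=\big(2^{-n}(u_n+M_n)\big)_n .
\]
Then $G\in\calL(U,V)$ and $Gu_k\to g$. If $Gu=g$, then $u\in u_n+M_n$ for all $n$. This forces $\pair u{u'}=1$ and, as $(u_n)$ is basic, $u=0$. Hence $g\notin\Rg G$.

Let $X$ consist of all $\xi\in L^1([-\tau,\tau],V)$ such that $\xi=a(\cdot)g$ on $[-\tau,0]$ for some $a\in\rC([-\tau,0])$ with $a(-\tau)=0$. Equip it with the norm $\norm a_\infty+\norm\xi_{L^1([0,\tau],V)}$. The right shift with zero inflow at $-\tau$ is a $C_0$-semigroup on $X$. Define $B:=-A_{-1}B_0$, where $B_0u:=\one_{[0,\tau]}Gu$. Since $\int_r^tT_{-1}(s)Bu\dx s=(T(r)-T(t))B_0u$, we have
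\[
  \Theta_\sigma u=\one_{[0,\tau]}Gu(\cdot)\qquad(\sigma\ge\tau)
\]
for step functions $u$, and by density for all $u\in L^1([0,\sigma],U)$. Thus $B$ is $L^1$-admissible.

For $\xi\in X$, the state $T(\tau)\xi=\one_{[0,\tau]}a(\cdot-\tau)g$ is the limit of $\Theta(a(\cdot-\tau)u_k)$. These inputs are bounded by $3\norm\xi$. So \eqref{eq:pairing} gives $\norm{T(\tau)'z}\le3\norm{\Psi z}_{L^1([0,\tau])}$, which implies final state $L^q$-observability for all $q$. Finally, take $a(s)=s+\tau$ and $\tau\le\sigma<2\tau$. On $(\sigma-\tau,\tau)$, the values of $T(\sigma)\xi$ are non-zero multiples of $g\notin\Rg G$. Hence $T(\sigma)\xi\notin\Rg\Theta_\sigma$.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{thm:contr}(b) and Proposition~\ref{prop:sharp}(b), the duality for null controllability holds for all systems with input space $U$ if and only if $U$ is reflexive. The counterexample is nilpotent, so it becomes null controllable at time $2\tau$. We have not decided whether every non-reflexive $U$ admits an example that is not null controllable in any finite time.

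The classification in Theorems~\ref{thm:control-class} and~\ref{thm:obs-class} uses rearrangement invariance, in particular in Proposition~\ref{prop:example}. We make no claim about input spaces with time-dependent weights.

\end{document}
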